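\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate, amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{Tr}

\title[Stein quotients of bounded homogeneous domains]{On the Steinness of
unipotent quotients of bounded homogeneous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

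\begin{document}

\begin{abstract}
For every bounded homogeneous domain we characterize the unipotent discrete
groups of automorphisms having a Stein quotient. Miebach asked whether it
suffices that all orbits of the Zariski closure are totally real. We prove that
it does if the orbits are uniformly totally real, if the group is Abelian, or if
its Hirsch length is at most three. For every Hirsch length greater than three
we give a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

The quotient of a Stein manifold by a free and proper action of an infinite
discrete group need not be Stein, even if its holomorphic functions separate
points. When the group is a lattice in a connected Lie group of automorphisms,
one may hope to decide the question from the orbits of this Lie group. We study
this problem for unipotent groups acting on bounded homogeneous domains.

Quotients of such domains by discrete cyclic groups are Stein by~\cite{M1}. For
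the unit ball, Abelian unipotent groups were treated in~\cite{Ch}, all unipotent
groups in~\cite{M2}, and all torsion-free parabolic groups in~\cite{Sa}. The
paper~\cite{M2} also covers the Lie ball. Quotients by complexified groups were
shown to be Stein in~\cite{Ku1} for groups of translations of tube domains, and
in~\cite{Ku2} for unipotent subgroups of the Lorentz group acting diagonally on
a product of future tubes.

Let $D$ be a bounded homogeneous domain. Following~\cite{VGP}, we always realize
it as a Siegel domain $D\subset\C^n$ on which a split solvable group
$R=A\ltimes N$ of affine maps acts simply transitively. A discrete group
$\Gamma$ of automorphisms is \emph{unipotent} if it is conjugate to a subgroup
of $N$, and we shall assume $\Gamma\subset N$. Its Zariski closure
$N_\Gamma\subset N$ is the connected subgroup in which $\Gamma$ is cocompact.
The dimension of $N_\Gamma$ is the \emph{Hirsch length} of $\Gamma$. The
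complexification $N_\Gamma^\C$ acts on $\C^n$ by affine maps.

Miebach proved that all $N_\Gamma$-orbits in $D$ are totally real if $D/\Gamma$
is Stein. His main theorem~\cite[Theorem~1.4]{M2} gives the converse for the
unit ball and the Lie ball, and in~\cite[Section~5.3]{M2} he asks whether the
converse holds for every $D$. Our first result is a criterion which is valid for
all $D$ and $\Gamma$.

\begin{thm}\label{Thm:criterion}
Let $D$ be a bounded homogeneous domain and let $\Gamma\subset N$ be discrete.
The following are equivalent.
\begin{enumerate}[(a)]
\item The manifold $D/\Gamma$ is Stein.
\item We have $H^1(D/\Gamma,\mathcal{O})=0$.
\item There is an $N_\Gamma$-equivariant holomorphic map $D\to N_\Gamma^\C$.
\item The group $N_\Gamma^\C$ acts freely and properly on $N_\Gamma^\C\cdot D$
with Stein quotient.
\end{enumerate}
\end{thm}

Condition~(d) was proposed in~\cite[Section~5.3]{M2} as a way of proving~(a),
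and the point here is that it is also necessary. For a related cohomological
criterion in the algebraic category see~\cite{AD}. The proof uses the following
fact, which requires no hypothesis on the orbits. For the Lorentz subgroups
mentioned above it is the main result of~\cite{Ku2}.

\begin{prop}\label{Prop:extended}
The domain $H^\C\cdot D\subset\C^n$ is Stein for every connected Lie subgroup
$H\subset N$.
\end{prop}

We call the orbits of $H$ \emph{uniformly totally real} if there is an
$\varepsilon>0$ such that, in the Bergman metric,
\begin{equation}\label{Eqn:uniform}
\norm{X(p)+iY(p)}\geq\varepsilon\norm{X(p)}\quad\text{for all }X,Y\in\lie{h}
\text{ and }p\in D.
\end{equation}
With this uniformity the answer to Miebach's question is positive.

\begin{thm}\label{Thm:uniform}
Let $D$ be a bounded homogeneous domain and let $\Gamma\subset N$ be discrete.
If $\Gamma$ is Abelian, or if the $N_\Gamma$-orbits are uniformly totally real,
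then $D/\Gamma$ is Stein.
\end{thm}

Without it the answer is negative, and our main result determines the Hirsch
length at which it changes.

\begin{thm}\label{Thm:main}
Consider the following statement about a bounded homogeneous domain $D$ and a
discrete group $\Gamma\subset N$:
\begin{equation}\tag{$*$}
D/\Gamma\text{ is Stein}\iff\text{all $N_\Gamma$-orbits in $D$ are totally
real.}
\end{equation}
\begin{enumerate}[(1)]
\item If $\Gamma$ has Hirsch length at most $3$, then $(*)$ holds for every $D$.
\item For every $d\geq4$ there are a domain $D$ of dimension $d+8$ and a
two-step nilpotent group $\Gamma$ of Hirsch length $d$ for which $(*)$ fails.
\item If $D$ is irreducible and symmetric of rank at least $6$, then $(*)$ fails
for some $\Gamma$.
\end{enumerate}
\end{thm}

By part~(1) and Theorem~\ref{Thm:uniform}, the example with $d=4$ has the least
possible Hirsch length and the least possible nilpotency class. Our
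counterexamples are modeled on the free affine actions of Winkelmann~\cite{Win}
and Yoshino~\cite{Yo}.

Section~\ref{Sect:gen} contains the proofs of Theorems~\ref{Thm:criterion}
and~\ref{Thm:uniform} and of Proposition~\ref{Prop:extended}. There we also
recover $(*)$ for the unit ball and the Lie ball. The first part of
Theorem~\ref{Thm:main} is proved in Section~\ref{Sect:Heis}, and the other two
in Section~\ref{Sect:counter}.

\section{Results for arbitrary unipotent groups}\label{Sect:gen}

After recalling some structure theory, we describe $D$ by convex $N$-invariant
functions. Combined with the minimum principle, this gives
Proposition~\ref{Prop:extended} and Theorem~\ref{Thm:criterion}.
Theorem~\ref{Thm:uniform} then follows by induction on the rank of $D$.

\subsection{Normal $j$-algebras and their gradings}

We regard the elements of $\lie{r}^\C$ as affine holomorphic vector fields on
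$\C^n$, with the commutator as bracket. A bar denotes conjugation with respect
to $\lie{r}$. Evaluation at the standard base point $p_0\in D$ induces a complex
structure $j$ on $\lie{r}$, and the fields vanishing at $p_0$ form the
subalgebra
\begin{equation*}
\lie{q}=\{X+i\,jX;\ X\in\lie{r}\}\subset\lie{r}^\C.
\end{equation*}
We use the following classical facts, see~\cite[Chapter~2]{Pya} and~\cite{Kan}.
There is a basis $A_1,\dotsc,A_r$ of $\lie{a}$, with dual basis
$\alpha_1,\dotsc,\alpha_r$, having these properties.
\begin{enumerate}[(i)]
\item Under $\Ad(A)$ the algebra $\lie{n}$ is the sum of the root spaces
$\lie{r}_{\alpha_k}=\R\zeta_k$ and of the possibly trivial root spaces
$\lie{r}_{\alpha_k/2}$ and $\lie{r}_{(\alpha_l\pm\alpha_k)/2}$, $k<l$. The map
$j$ exchanges $\R A_k$ with $\R\zeta_k$, preserves $\lie{r}_{\alpha_k/2}$, and
exchanges $\lie{r}_{(\alpha_l-\alpha_k)/2}$ with
$\lie{r}_{(\alpha_l+\alpha_k)/2}$. Moreover, $\ad\zeta_k$ maps
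$\lie{r}_{(\alpha_l-\alpha_k)/2}$ bijectively onto
$\lie{r}_{(\alpha_l+\alpha_k)/2}$.
\item There is a $\lambda\in\lie{r}^*$ with $\lambda[jX,X]>0$ for $X\neq0$. We
choose the $\zeta_k$ so that $\lambda(\zeta_k)>0$.
\item The domain $D$ is convex. The group $A$ acts linearly on $\C^n$, with
weights of the form $\alpha_k$, $\alpha_k/2$ and $(\alpha_l+\alpha_k)/2$, and
$p_0$ lies in the sum of the weight spaces of the $\alpha_k$. The spaces
$\lie{r}_{\alpha_k}$ and $\lie{r}_{(\alpha_l+\alpha_k)/2}$ consist of constant
fields and are real forms of the corresponding weight spaces.
\end{enumerate}

A connected subgroup $H\subset N$ \emph{has totally real orbits} if all its
orbits in $D$ are totally real. Since $R$ acts freely, this means that no
non-zero element of $\lie{h}^\C$ has a zero in $D$. By~(ii) and homogeneity,
every Abelian $H$ has totally real orbits.

For $I\subset\{1,\dotsc,r\}$ let $\lie{r}(I)$ be the $j$-invariant subalgebra
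spanned by the $A_k$, $k\in I$, and by the root spaces that involve only indices
from $I$. Let $R(I)$ be the corresponding group. The \emph{$I$-degree} of a root
or weight $\beta$ is $2\sum_{k\in I}\beta(A_k)$. It defines gradings
\begin{equation*}
\lie{r}=\lie{r}^I_{-1}\oplus\lie{r}^I_0\oplus\lie{r}^I_1\oplus\lie{r}^I_2
\quad\text{and}\quad\C^n=V_0\oplus V_1\oplus V_2.
\end{equation*}
We write points of $\C^n$ accordingly as $(x,w,z)$, so that $p_0=(x_0,0,z_0)$.
Comparing weights, one sees that $R(I^c)$ acts affinely on $x$, linearly on $w$
and trivially on $z$. Put $\lie{m}^I:=\lie{r}^I_1\oplus\lie{r}^I_2$. Again by
comparing weights, every $\xi\in(\lie{m}^I)^\C$ has the form
\begin{equation}\label{Eqn:form}
\xi=b_\xi(x)\,\partial_w+(C_\xi w+c_\xi)\,\partial_z
\end{equation}
with $b_\xi$ affine and $C_\xi$ linear. Its part of degree one is obtained by
dropping $c_\xi$. This part lies in $\lie{q}$ if and only if $b_\xi(x_0)=0$.

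\begin{lem}\label{Lem:base}
Let $B$ be the projection of $D$ to $V_0$. Then
$B=\{x;\ (x,0,z_0)\in D\}$, the group $R(I^c)$ acts simply transitively on $B$,
and the projection of $D$ to $V_0\oplus V_1$ is $B\times V_1$. In particular, an
element of $(\lie{m}^I)^\C$ without zeros in $D$ has no zeros in
$B\times V_1\times V_2$.
\end{lem}

\begin{proof}
The group $R(I^c)$ has the same real dimension as $V_0$ and acts freely on the
convex open set $B':=\{x;\ (x,0,z_0)\in D\}$. Hence it is transitive on $B'$.

The maps $(x,w,z)\mapsto(x,tw,t^2z)$, $t>0$, belong to $A$. Therefore
$(x',0,0)\in\ol{D}$ for all $x'\in B$. Each $x\in B$ can be written as
$(1-\varepsilon)x'+\varepsilon x_0$ with $x'\in B$ and $0<\varepsilon<1$.
Convexity gives $(x,0,\varepsilon z_0)\in D$, and so $x\in B'$. Finally, for
any $w$ and large $t$ we have $(x,w/t,z_0)\in D$ and thus $(x,w,t^2z_0)\in D$.
The last claim holds because~\eqref{Eqn:form} does not depend on $z$.
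\end{proof}

\subsection{The equivariant fibrations and orbit convexity}

For $I=\{k+1,\dotsc,r\}$ the projection $\pi_k\colon\C^n\to V_0$ is equivariant
with respect to the natural homomorphism $R\to R_k:=R(\{1,\dotsc,k\})$, and
$D_k:=\pi_k(D)$ is the Siegel domain of $R_k$. This gives Pyatetskii-Shapiro's
tower of fibrations by balls
\begin{equation*}
D=D_r\to D_{r-1}\to\dotsb\to D_0=\{0\},
\end{equation*}
which was applied to Stein quotients in~\cite{M1}. We denote the image of
$H\subset N$ in $R_k$ by $H_k$.

For $I=\{r\}$ we have $V_2=\C\zeta_r$, and the fibers of
$D\to D_{r-1}\times V_1$ are half-planes. With a suitable coordinate $z$ on
$V_2$ we get
\begin{equation*}
D=\{(x,w,z);\ x\in D_{r-1},\ \rho_r:=Q(x,w)-\im z<0\},
\end{equation*}
where $Q$ is convex because $D$ is. The group $R$ preserves $D$ and multiplies
$\zeta_r$ by a character which is trivial on $N$. So it multiplies $\rho_r$ by
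this character. Thus $\rho_r$ is $N$-invariant, and it is smooth on $D$.

Applying this to each $D_k$, we obtain convex $N$-invariant functions $\rho_k$
on $\pi_{k-1}^{-1}(D_{k-1})$ such that $\pi_k^{-1}(D_k)=\{\rho_k<0\}$. The
function
\begin{equation*}
\varphi:=-\sum_{k=1}^r\frac{1}{\rho_k}
\end{equation*}
is positive, smooth, convex and $N$-invariant on $D$. It tends to $\infty$ at
every $p\in\partial D$, as one sees from the least $k$ with
$\pi_k(p)\notin D_k$.

From now on $H\subset N$ is a connected Lie subgroup and $\Omega:=H^\C\cdot D$.
Recall that $(h,X)\mapsto h\exp(iX)$ is a diffeomorphism
$H\times\lie{h}\to H^\C$. We call $H$ \emph{trivializable} if there is a
holomorphic map $F\colon D\to H^\C$ with $F(hp)=hF(p)$ for all $h\in H$.

\begin{lem}\label{Lem:convex}
If $X\in\lie{n}$ and if $p$ and $\exp(iX)p$ lie in $D$, then $\exp(itX)p\in D$
for $0\leq t\leq1$. Consequently, every $H$-equivariant holomorphic map
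$F\colon D\to H^\C$ extends to an $H^\C$-equivariant holomorphic map
$\Omega\to H^\C$.
\end{lem}

\begin{proof}
Put $c(\tau)=\exp(\tau X)p$ and suppose by induction that $\pi_{k-1}\circ c$
maps the strip $0\leq\im\tau\leq1$ into $D_{k-1}$. Then $\rho_k\circ c$ is
subharmonic and depends only on $t=\im\tau$, so it is convex in $t$. It is
negative for $t=0$ and $t=1$, hence on the whole strip. This proves the first
claim.

It follows that $\{g\in H^\C;\ gp\in D\}$ is connected for $p\in D$. The
holomorphic map $g\mapsto g^{-1}F(gp)$ on this set is constant on $H$, hence
constant. Therefore $F(gp):=gF(p)$ is well defined on $\Omega$.
\end{proof}

\subsection{The extended domain is Stein}

There is a smooth strictly plurisubharmonic function $\psi\geq0$ on $H^\C$ which
is left $H$-invariant and an exhaustion modulo $H$. Indeed, embed $H$ in a real
unitriangular group $G(\R)$. The manifold $G(\Z)\backslash G(\C)$ is Stein,
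see~\cite{GH} and~\cite[Th\'eor\`eme~1]{L}. Average a non-negative strictly
plurisubharmonic exhaustion over the compact space $G(\Z)\backslash G(\R)$ and
restrict the result to $H^\C$.

Let $H$ act on $P:=\{(g,p)\in H^\C\times\C^n;\ gp\in D\}$ by left multiplication
in the first factor. The function
\begin{equation}\label{Eqn:u}
u(g,p):=\psi(g)+\norm{p}^2+\varphi(gp)
\end{equation}
on $P$ is smooth, strictly plurisubharmonic, $H$-invariant, and an exhaustion
modulo $H$. We apply to it the minimum principle of Kiselman~\cite{Ki} and
Loeb~\cite{L}, see also~\cite{He}, and include the short argument.

\begin{proof}[Proof of Proposition~\ref{Prop:extended}]
The projection of $P$ to $\C^n$ is $\Omega$, and $v(p):=\min_gu(g,p)$ has
compact sublevel sets in $\Omega$. For $0\neq X\in\lie{h}$ the function
$t\mapsto u(\exp(itX)g,p)$ has positive second derivative, and by
Lemma~\ref{Lem:convex} its domain is an interval. Hence $u(\cdot,p)$ has exactly
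one critical point modulo $H$, and this is a non-degenerate minimum. By the
implicit function theorem $v$ is smooth, and the minimum points form a
submanifold $M\subset P$ of real codimension $\dim H$ which is transversal to
the fibers of $P\to\Omega$.

At any point of $M$ the space $TM\cap iTM$ has complex dimension at least $n$.
It contains no non-zero vector tangent to the fiber, since the $H$-orbits in
$H^\C$ are totally real. So it projects isomorphically onto $\C^n$. The function
$u-v\geq0$ vanishes on $M$, hence its Hessian vanishes on $TM$. Thus the Levi
forms of $u$ and $v$ agree on $TM\cap iTM$, and $v$ is a strictly
plurisubharmonic exhaustion of $\Omega$.
\end{proof}

\subsection{A necessary and sufficient condition for Steinness}

\begin{proof}[Proof of Theorem~\ref{Thm:criterion}]
Put $H=N_\Gamma$. Cartan's Theorem~B shows that (a) implies~(b).

Assume (b). We construct an equivariant map by lifting along a central series.
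Let $G_1\to G_0$ be a central extension with kernel $\C$ of two quotient groups
of $H^\C$, and let $F_0\colon D\to G_0$ be holomorphic and $H$-equivariant. The
holomorphic lifts $F\colon D\to G_1$ of $F_0$ form an affine space over
$\mathcal{O}(D)$, on which $H$ acts affinely from the right by
$F^h(p)=h^{-1}F(hp)$. The $\Gamma$-fixed lifts are the sections of a principal
$\C$-bundle over $D/\Gamma$, so by~(b) there is such a lift $F$. The average
$\int_{\Gamma\backslash H}F^h\,dh$ with respect to the invariant probability
measure is an $H$-equivariant lift. After $\dim H$ steps we obtain~(c).

Assume (c) and let $F$ be equivariant. Then $p\mapsto(F(p),F(p)^{-1}p)$ is a
closed $H$-equivariant holomorphic embedding of $D$ into $P$. Since $\Gamma$ is
cocompact in $H$, the function~\eqref{Eqn:u} induces a strictly plurisubharmonic
exhaustion of $D/\Gamma$. This proves~(a). Moreover, $F$ extends to $\Omega$ by
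Lemma~\ref{Lem:convex}, so that $\Omega\cong H^\C\times F^{-1}(e)$
equivariantly. The fiber $F^{-1}(e)$ is Stein by
Proposition~\ref{Prop:extended}. This proves~(d).

Finally, if (d) holds, then $\Omega\to\Omega/H^\C$ is a principal bundle with
contractible structure group over a Stein manifold. It is trivial by Grauert's
Oka principle, which gives~(c).
\end{proof}

We shall produce equivariant maps by the following standard device.

\begin{lem}\label{Lem:triangular}
Let a simply-connected complex nilpotent group $G$ act holomorphically on a
manifold $M$. Let $\xi_1,\dotsc,\xi_d$ be a basis of $\lie{g}$ such that
$\xi_1,\dotsc,\xi_k$ span an ideal for each $k$. If there are
$f_l\in\mathcal{O}(M)$ with $\xi_lf_l=1$ and $\xi_kf_l=0$ for $k<l$, then there
is an equivariant holomorphic map $M\to G$.
\end{lem}

\begin{proof}
For $g=\exp(t_1\xi_1)\dotsm\exp(t_d\xi_d)$ the difference $f_l(gp)-t_l$ depends
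only on $p$ and $t_{l+1},\dotsc,t_d$. So the equations
$f_1(gp)=\dotsb=f_d(gp)=0$ have a unique solution $g(p)$, which is holomorphic
in $p$. The map $p\mapsto g(p)^{-1}$ is equivariant.
\end{proof}

\subsection{A sufficient condition in terms of orbits}

\begin{prop}\label{Prop:tower}
If $H_k$ has totally real orbits in $D_k$ for every $k$, then $H$ is
trivializable.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $H'=H_{r-1}$ and
$\Omega'=(H')^\C\cdot D_{r-1}$. By induction and Lemma~\ref{Lem:convex} there is
an equivariant map $F'\colon\Omega'\to(H')^\C$. Take $I=\{r\}$ and consider the
$H^\C$-invariant domain $M:=\Omega'\times V_1\times V_2$, which contains $D$.

Let $K$ be the kernel of $H\to H'$. Its Lie algebra lies in the Heisenberg
algebra $\lie{m}^I$. The algebra $\hat{\lie{k}}:=\lie{k}+\R\zeta_r$ is
normalized by $H$, and it either equals $\lie{k}$ or is Abelian. In both cases
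the non-zero elements of $\hat{\lie{k}}^\C$ have no zeros in $D$. By
Lemma~\ref{Lem:base} and conjugation with $H^\C$ they have no zeros in $M$.
Hence $\xi\mapsto b_\xi(x)$ is injective on $\hat{\lie{k}}^\C/\C\zeta_r$ for all
$x\in\Omega'$.

Since $\Omega'$ is Stein, this map has a left inverse $\beta(x)$ depending
holomorphically on $x$. The function $f=\beta(x)w$ satisfies
$\xi f=\xi\bmod\C\zeta_r$ for $\xi\in\lie{k}^\C$. Apply
Lemma~\ref{Lem:triangular} to the components of $f$, preceded by a multiple of
$z$ if $\zeta_r\in\lie{k}$. This gives a $K^\C$-equivariant map
$F_0\colon M\to K^\C$.

Finally, we have $M\cong H^\C\times_{K^\C}M_e$, where $M_e$ is the fiber of
$F'\circ\pi_{r-1}$ over $e$. Thus $F(gp):=gF_0(p)$, for $g\in H^\C$ and
$p\in M_e$, defines the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:uniform}]
By Theorem~\ref{Thm:criterion} it suffices to check the hypothesis of
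Proposition~\ref{Prop:tower} for $H=N_\Gamma$. If $\Gamma$ is Abelian, then so
are all $H_k$ and we are done.

Suppose that~\eqref{Eqn:uniform} holds. Then it holds with the same
$\varepsilon$ for all conjugates of $\lie{h}$. Put
$a_t=\exp\bigl(-t\sum_{l>k}lA_l\bigr)$. For $X\in\lie{h}$ the field $\Ad(a_t)X$
converges to the image of $X$ in $\lie{h}_k$ as $t\to\infty$. Therefore
$\lie{h}_k\subset\lie{n}$ satisfies~\eqref{Eqn:uniform} as well. In particular,
$H_k$ has totally real orbits in $D_k\times\{0\}\times\{z_0\}\subset D$.
\end{proof}

\begin{rem}
For the unit ball we have $r=1$. For the Lie ball we have $r=2$ and $D_1$ is the
upper half-plane, so that $H_1$ is Abelian. In both cases
Proposition~\ref{Prop:tower} gives $(*)$.

In the arXiv version of~\cite[Theorem~1.4]{M2} total reality is required only at
$p_0$. For the Lie ball it has to be required at all points. Indeed, on the tube
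over $y_4>(y_1^2+y_2^2+y_3^2)^{1/2}$ the fields
\begin{equation*}
\zeta=\partial_3+\partial_4,\quad(z_4-z_3)\partial_1+2\partial_2+z_1\zeta,\quad
-2\partial_1+(z_4-z_3)\partial_2+z_2\zeta
\end{equation*}
span a Heisenberg subalgebra of $\lie{n}$. They are linearly independent over
$\C$ at $p_0=ie_4$, but not at $2ie_4$.
\end{rem}

\section{The case of the Heisenberg group}\label{Sect:Heis}

The only non-Abelian nilpotent Lie algebra of dimension at most $3$ is the
Heisenberg algebra. The example in~\cite[Section~5.2]{M2} shows that it can have
totally real orbits in $D$ but not in $D_{r-1}$. We first prove that this forces
it into some $\lie{m}^J$, and then solve the equations of
Lemma~\ref{Lem:triangular} there.

\subsection{A normal form}

\begin{lem}\label{Lem:normal}
Let $X,Y\in\lie{n}$ commute with $Z:=[Y,X]$. Put $\delta=X+iY$ and let $\delta'$
be the field induced by $\delta$ on $D_{r-1}$.
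\begin{enumerate}[(a)]
\item If $\delta$ has a zero in $D$, then after conjugation in $R$ we have
$X,Y\in\lie{m}^I$ and $Z=\zeta_I:=\sum_{k\in I}\zeta_k$ for some $I$.
\item If $\delta'$ has a zero in $D_{r-1}$, then after conjugation in $R$ we have
$X,Y\in\lie{m}^J$ for some $J$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r=0$ part~(a) is trivial. We assume~(a) for $D_{r-1}$ and deduce first~(b)
and then~(a) for $D$. Let $U$ be the sum of the root spaces of $\alpha_r/2$ and
$(\alpha_r\pm\alpha_k)/2$, $k<r$, and write
\begin{equation*}
\delta=\delta'+a+c\zeta_r\quad\text{with }a\in U^\C,\ c\in\C.
\end{equation*}
Define $\omega$ on $U^\C$ by $[v,v']=\omega(v,v')\zeta_r$. This form is
$R_{r-1}$-invariant. By~(ii), the Hermitian form $h(v):=-i\omega(v,\ol{v})$ is
positive definite on $U^\C\cap\lie{q}$ and negative definite on
$U^\C\cap\ol{\lie{q}}$.

Let $p'\in D_{r-1}$ be a zero of $\delta'$. By induction we may assume that
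$\delta'\in(\lie{m}^I)^\C$ and $[\delta',\ol{\delta'}]=2i\zeta_I$ for some
$I\subset\{1,\dotsc,r-1\}$. Put $J=I\cup\{r\}$. By Lemma~\ref{Lem:base} for
$D_{r-1}$, we can conjugate with $R(J^c)$ so that $p'$ has the same
$x$-coordinate as the base point. Then the degree one part $\delta_1$ of
$\delta'$ lies in $\lie{q}$.

Decompose $U=U_{-1}\oplus U_0\oplus U_1$ and $a=t+a_0+a_1$ according to the
$I$-degree. By~(i), the map $j$ exchanges $U_{-1}$ and $U_1$, and
$\ad\zeta_I\colon U_{-1}\to U_1$ is bijective. Let $L$ and $\ol{L}$ be the
restrictions of $\ad\delta_1$ and $\ad\ol{\delta_1}$ to $U^\C$. For
$s\in U_{-1}^\C$ we have
\begin{equation*}
Ls=L(s+i\,js)\in\lie{q},\qquad L^2s\in\lie{q}\cap U_1^\C=\{0\},
\end{equation*}
and likewise $\ol{L}s\in\ol{\lie{q}}$. For degree reasons the $U$-component of
the relation $[\delta,[\delta,\ol{\delta}]]=0$ reads
\begin{equation*}
L^2\ol{t}-2L\ol{L}t+\ol{L}Lt=0.
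\end{equation*}
The first term vanishes. Pairing the other two with $\ol{t}$ by means of
$\omega$ gives $h(Lt)=2h(\ol{L}t)$. The signs of $h$ force $Lt=\ol{L}t=0$. Hence
$2i[\zeta_I,t]=[L,\ol{L}]t=0$, and so $t=0$. Since $U_0$, $U_1$ and $\zeta_r$
have $J$-degrees $1$, $2$ and $2$, this proves~(b).

For~(a) we take for $p'$ the projection of a zero of $\delta$. As $t=0$, we have
$Z=\zeta_I+y+\gamma\zeta_r$ with $y\in U_1$ and $\gamma\in\R$. Conjugating with
an element of $\exp(U_{-1})$ we achieve $y=0$. This changes neither $\delta'$
nor $p'$, so the preceding argument again gives $t=0$. From
$[\delta,\ol{\delta}]=2iZ$ we get $2\gamma=h(a)=h(a_0)$.

In the grading defined by $J$, the field $\delta$ vanishes at a point with
$x=x_0$. So its degree one part $\delta_1+a_0$ lies in $\lie{q}$, and therefore
$a_0\in\lie{q}$. If $a_0\neq0$, then $\gamma>0$, and conjugation with an element
of $\exp(\R A_r)$ gives $Z=\zeta_J$. If $a_0=0$, then $Z=\zeta_I$. In this case
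the component of $\delta=\delta'+a_1+c\zeta_r$ along the weight space of
$\alpha_r$ is the constant $c\zeta_r$. Since $\delta$ has a zero, we get $c=0$
and $X,Y\in\lie{m}^I$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:main} for Hirsch length at most three}

\begin{prop}\label{Prop:Heis}
Let $\lie{h}\subset\lie{m}^J$ be a three-dimensional Heisenberg algebra. If $H$
has totally real orbits, then $H$ is trivializable.
\end{prop}

\begin{proof}
We use the coordinates $(x,w,z)$ defined by $J$. Let $Z,X,Y$ be a basis of
$\lie{h}$ with $Z=[Y,X]$. Then $Z$ is a non-zero constant field, so $Zf_1=1$ for
some linear form $f_1(z)$. By Lemma~\ref{Lem:triangular} it is enough to solve
the two systems
\begin{equation}\label{Eqn:system}
(Zf,Xf,Yf)=(0,1,0)\quad\text{and}\quad(Zf,Xf,Yf)=(0,0,1)
\end{equation}
on the $H^\C$-invariant domain $B\times V_1\times V_2$.

Choose linear coordinates $w=(w',w'')$ such that $w'=(w'_1,\dotsc,w'_m)$ is a
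basis of the linear forms on $V_1$ annihilated by $\lie{h}$. The coordinates
$(x,w')$ range over the convex domain $\tilde{B}=B\times\C^m$. Let $\mathcal{P}$
be the free $\mathcal{O}_{\tilde{B}}$-module of polynomials of degree at most
$2$ in $(w'',z)$. The map $f\mapsto(Zf,Xf,Yf)$ is an
$\mathcal{O}_{\tilde{B}}$-linear map $\mathcal{P}\to\mathcal{P}^3$. By
Theorem~B, it suffices to solve~\eqref{Eqn:system} in $\mathcal{P}$ near each
point of $\tilde{B}$. For this we only need two local sections $g_1,g_2$ of
$\mathcal{P}$ with $Zg_1=Zg_2=0$ whose derivatives along a basis of
$\lie{h}^\C/\C Z$ form an invertible matrix over $\mathcal{O}_{\tilde{B}}$.
After conjugation with $R(J^c)$ we may assume that the given point has $x=x_0$.

If $\xi\mapsto b_\xi(x_0)$ is injective on $\lie{h}^\C/\C Z$, then two linear
forms in $w$ will do. Otherwise there is a $\delta\in\lie{h}^\C\setminus\C Z$
with $b_\delta(x_0)=0$. Let $\epsilon$ be the degree one part of $\ol{\delta}$.
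It lies in $\ol{\lie{q}}$, and it is non-zero because $\ol{\delta}$ is not
central. Hence $b_{\ol{\delta}}(x_0)\neq0$, and $Z,\delta,\ol{\delta}$ is a
basis of $\lie{h}^\C$.

By Lemma~\ref{Lem:base} no element of $\delta+\C Z$ has a zero over $x_0$. In
other words, $c_\delta\notin C_\delta(V_1)+\C Z$. So there is a linear form
$\ell(z)$ such that, identically on $\C^n$,
\begin{equation*}
\delta\ell=1\quad\text{and}\quad Z\ell=0.
\end{equation*}
The function $v:=\ol{\delta}\ell$ is affine in $w$ and satisfies $\delta v=0$,
since $[\delta,\ol{\delta}]\in\C Z$. The function
$q:=\ol{\delta}v=\epsilon\epsilon\ell$ is affine in $x$.

Suppose first that $q\equiv0$. Then $v$ is a function of $w'$. Take $g_1=\ell$
and a linear form $g_2(w)$ with $(\ol{\delta}g_2)(x_0)=1$. The matrix of
derivatives along $\delta,\ol{\delta}$ has entries in $\mathcal{O}_{\tilde{B}}$,
and its determinant $\ol{\delta}g_2-v\,\delta g_2$ equals $1$ for $x=x_0$.

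Now suppose that $q\not\equiv0$. We claim that
$(\epsilon\xi\ell)(x_0)\neq0$ for some $\xi\in(\lie{r}^J_1)^\C$. If
$q(x_0)\neq0$, take $\xi=\epsilon$. Otherwise $dq\neq0$. The values at $p_0$ of
the fields $s\in\ol{\lie{q}}\cap\lie{r}(J^c)^\C$ fill $V_0$, so
$(sq)(x_0)\neq0$ for one of them. Put $\xi=[s,\epsilon]$. Then $[\xi,\epsilon]$
lies in $\ol{\lie{q}}\cap(\lie{r}^J_2)^\C$, which is zero because $\lie{r}^J_2$
consists of constant fields. As $s\ell=0$, we obtain
$sq=\xi\epsilon\ell+\epsilon\xi\ell=2\epsilon\xi\ell$, and the claim follows.

The function $g:=\xi\ell$ is a linear form in $w$. Its derivative
$\delta g=[\delta,\xi]\ell$ is constant and vanishes for $x=x_0$, so
$\delta g=0$. By the claim, $\ol{\delta}g$ is a function of $x$ which does not
vanish at $x_0$. Put
\begin{equation*}
g_2:=g/\ol{\delta}g\quad\text{and}\quad g_1:=\ell-vg_2+\tfrac12qg_2^2.
\end{equation*}
These are local sections of $\mathcal{P}$ annihilated by $Z$. They satisfy
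$\delta g_1=\ol{\delta}g_2=1$ and $\ol{\delta}g_1=\delta g_2=0$, which completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(1)]
If $D/\Gamma$ is Stein, then $H=N_\Gamma$ has totally real orbits by
Theorem~\ref{Thm:criterion}(d). Conversely, suppose that $H$ has totally real
orbits. We must show that $H$ is trivializable. By Proposition~\ref{Prop:tower}
we may assume that there is a largest $m<r$ for which $H_m$ has an orbit in
$D_m$ that is not totally real. Then $H_m$ is not Abelian, so the surjections
$H\to H_{m+1}\to H_m$ are isomorphisms of three-dimensional Heisenberg groups.
Since equivariant maps can be pulled back from $D_{m+1}$, we may assume
$m=r-1$.

Some non-zero $X+iY\in\lie{h}^\C$ now induces a field with a zero in $D_{r-1}$.
The elements $X$ and $Y$ cannot commute, so they generate $\lie{h}$. By
Lemma~\ref{Lem:normal}(b) a conjugate of $\lie{h}$ lies in some $\lie{m}^J$, and
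Proposition~\ref{Prop:Heis} applies.
\end{proof}

\section{The case of larger groups}\label{Sect:counter}

If the $N_\Gamma$-orbits are totally real, then condition~(d) of
Theorem~\ref{Thm:criterion} can fail in two ways. The action of $N_\Gamma^\C$
may be proper with a non-Stein quotient, or it may not be proper. We show that
both occur.

\subsection{A counterexample of Hirsch length four}

Let $T,S\in\Sym(2,\C)$, $W\in\C^{2\times2}$ and $u\in\C^2$, and let
$D\subset\C^{12}$ be defined by the condition that
\begin{equation*}
\begin{pmatrix}\im T&\im W\\ \im W^t&\im S-\re(\ol{u}u^t)\end{pmatrix}
\end{equation*}
is positive definite. This is a Siegel domain of the second kind over the cone
of positive definite real $4\times4$ matrices. It is homogeneous, because the
lower triangular group is transitive on this cone and preserves the subspace
$\{(0,u)\}\subset\C^4$. Its algebra $\lie{n}$ contains the fields
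\begin{equation*}
\dot T=0,\quad\dot W=T\Lambda+\mu,\quad\dot u=a,\quad
\dot S=\Lambda^tW+W^t\Lambda+i(\ol{a}u^t+u\ol{a}^t)+\kappa,
\end{equation*}
where $\Lambda,\mu\in\R^{2\times2}$, $a\in\C^2$ and $\kappa\in\Sym(2,\R)$.

Put $e=(1,i)^t$. Besides $T=(t_{kl})$ we use the linear coordinates
\begin{gather*}
v=We,\quad w=W\ol{e},\quad u_+=e^tu,\quad u_-=\ol{e}^tu,\\
s_+=\tfrac12e^tSe,\quad s_-=\tfrac12\ol{e}^tS\ol{e},\quad s_0=\tr S.
\end{gather*}
We only need fields with $\ol{e}^ta=0$. They depend on the free parameters
$l=\Lambda e$ and $m=\mu e$ in $\C^2$, $b=e^ta$ and $k=\frac12e^t\kappa e$ in
$\C$, and $k_0=\tr\kappa$ in $\R$. In the new coordinates they read
\begin{gather*}
\dot v=Tl+m,\quad\dot w=T\ol{l}+\ol{m},\quad\dot u_+=b,\quad\dot u_-=0,\\
\dot s_+=l^tv+k,\quad\dot s_-=\ol{l}^tw+i\ol{b}u_-+\ol{k},\quad
\dot s_0=l^tw+\ol{l}^tv+i\ol{b}u_++k_0.
\end{gather*}
For $\sigma\in\C$ and $\tau\in\R$ take $l=(\ol{\sigma},\tau)^t$,
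$m=(i\ol{\sigma},-i\tau)^t$, $b=\ol{\sigma}$ and $k=\sigma$. We obtain the
four-dimensional space $\lie{h}\subset\lie{n}$ of the fields
$\sigma\delta+\ol{\sigma}\ol{\delta}+\tau\eta+k_0\zeta$, where
\begin{align*}
\delta&=(t_{11}-i)\partial_{w_1}+t_{12}\partial_{w_2}+\partial_{s_+}
+(w_1+iu_-)\partial_{s_-}+(v_1+iu_+)\partial_{s_0},\\
\ol{\delta}&=(t_{11}+i)\partial_{v_1}+t_{12}\partial_{v_2}+\partial_{u_+}
+v_1\partial_{s_+}+\partial_{s_-}+w_1\partial_{s_0},\\
\eta&=t_{12}\partial_{v_1}+(t_{22}-i)\partial_{v_2}+t_{12}\partial_{w_1}
+(t_{22}+i)\partial_{w_2}+v_2\partial_{s_+}+w_2\partial_{s_-}
+(v_2+w_2)\partial_{s_0},\\
\zeta&=\partial_{s_0}.
\end{align*}
The only non-zero bracket is $[\delta,\ol{\delta}]=-3i\zeta$. Thus $H$ is the
product of the three-dimensional Heisenberg group with $\R$. Let $\Gamma$ be a
lattice in $H$, so that $N_\Gamma=H$.

\begin{lem}\label{Lem:free}
The fields $\delta,\ol{\delta},\eta,\zeta$ are linearly independent at every
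point of $\C^{12}$. In particular, $H$ has totally real orbits.
\end{lem}

\begin{proof}
Suppose that $c_1\delta+c_2\ol{\delta}+c_3\eta+c_4\zeta$ vanishes at some point.
The $u_+$-component gives $c_2=0$. If $c_3\neq0$, then the $v$-components give
$t_{12}=0$ and $t_{22}=i$, and the $w_2$-component equals $2ic_3\neq0$. So
$c_3=0$. Now the $s_+$-component gives $c_1=0$, and hence $c_4=0$.
\end{proof}

As in Winkelmann's example~\cite{Win}, the obstruction to Steinness comes from
the non-trivial $\C$-bundle ${\rm SL}(2,\C)\to\C^2\setminus\{0\}$.

\begin{prop}\label{Prop:notStein}
The manifold $D/\Gamma$ is not Stein.
\end{prop}

\begin{proof}
Suppose that it is. By Theorem~\ref{Thm:criterion} and Lemma~\ref{Lem:convex}
there is an equivariant map $\Omega\to H^\C$. Composing it with the projection
onto the factor $\exp(\C\eta)$, we find $f\in\mathcal{O}(\Omega)$ with
\begin{equation*}
\eta f=1\quad\text{and}\quad\delta f=\zeta f=0.
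\end{equation*}
Since $\exp(it\zeta)$ adds $\frac{it}{2}I_2$ to $S$, the domain $\Omega$
contains all points at which $\im T$ is positive definite.

For small $\varepsilon>0$ consider the manifold
\begin{equation*}
\Sigma=\{(x,y,p,q)\in\C^4;\ |x|,|y|<\varepsilon,\ xq-yp=2\}
\end{equation*}
and the field $\theta=x\partial_p+y\partial_q$, which is tangent to it. Put
$c=2i+y$ and $\nu=-pq/2$. On $\Sigma$ we have $\theta\nu=1-xq$. Define
$\iota\colon\Sigma\to\Omega$ by
\begin{equation*}
T=\begin{pmatrix}i+cx^2&cx\\cx&i+y\end{pmatrix},\quad
v=\begin{pmatrix}cp\\q\end{pmatrix},\quad
w=c\nu\begin{pmatrix}x\\1\end{pmatrix},\quad s_-=\tfrac12c\nu^2,
\end{equation*}
and by $u=0$ and $s_+=s_0=0$. Along $\iota$, both $d\iota(\theta)$ and
$\eta-q\delta$ have the components
\begin{equation*}
\dot T=0,\quad\dot u=0,\quad\dot s_+=0,\quad
\dot v=\begin{pmatrix}cx\\y\end{pmatrix},\quad
\dot w=c(1-xq)\begin{pmatrix}x\\1\end{pmatrix},\quad\dot s_-=c\nu(1-xq).
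\end{equation*}
So they differ by a multiple of $\zeta$, and $g:=f\circ\iota$ satisfies
$\theta g=1$.

The fibers of $(x,y)$ on $\Sigma$ are the orbits of $\theta$. Hence $g-p/x$ is a
holomorphic function $g_1(x,y)$ on the part of the bidisk where $x\neq0$, and
$g-q/y$ is a holomorphic function $g_2(x,y)$ on the part where $y\neq0$. We get
\begin{equation*}
g_1-g_2=\frac{q}{y}-\frac{p}{x}=\frac{2}{xy}.
\end{equation*}
This is impossible, since the monomial $x^{-1}y^{-1}$ occurs in the Laurent
series of neither $g_1$ nor $g_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(2)]
Lemma~\ref{Lem:free} and Proposition~\ref{Prop:notStein} settle the case $d=4$.
For $d>4$ take the product with $d-4$ upper half-planes on which $\Z^{d-4}$ acts
by translations.
\end{proof}

\begin{rem}
In this example $H^\C$ acts properly on $\C^{12}$. Indeed, the flow of each
$\xi\in\lie{h}^\C$ is quadratic in time, so $p'=\exp(\xi)p$ satisfies
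$p'-p=\xi\bigl(\frac12(p+p')\bigr)$. By Lemma~\ref{Lem:free}, $\xi$ stays
bounded when $p$ and $p'$ do. Thus $\Omega/H^\C$ is a complex manifold, and it is
not Stein.
\end{rem}

\subsection{Counterexamples on symmetric domains}

Free affine actions of $\R^2$ on $\R^5$ need not be proper, see~\cite{Yo} and
compare~\cite{Win}. We use the following example of this kind. The commuting
fields
\begin{equation*}
\delta_1=\partial_4-3w_1\partial_5\quad\text{and}\quad
\delta_2=w_1\partial_2+w_2\partial_3+w_3\partial_4+\partial_5
\end{equation*}
generate a group $E\cong\R^2$ of unipotent affine maps of $\R^5$. At a zero of
$a\delta_1+b\delta_2$ we have $bw_1=0$, $b=3aw_1$ and $a=-bw_3$, whence $b^2=0$
and $a=0$. So $E^\C$ acts freely on $\C^5$. The action is not proper, since
\begin{equation*}
\exp\bigl(\tfrac{b^2}{6}\delta_1+b\delta_2\bigr)\cdot(2/b,-1,0,0,0)
=(2/b,1,0,0,0)
\end{equation*}
for arbitrarily large $b$.

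\begin{proof}[Proof of Theorem~\ref{Thm:main}(3)]
First let $D$ be Siegel's upper half-plane $\mathbb{S}_6\subset\Sym(6,\C)$. Write
its points as $\left(\begin{smallmatrix}T&w\\w^t&s\end{smallmatrix}\right)$ with
$w\in\C^5$. Let $H\subset N$ be the group of all maps
\begin{equation*}
(T,w,s)\mapsto(gTg^t+\beta,\ gw+c,\ s+\gamma),
\end{equation*}
where $w\mapsto gw+c$ belongs to $E$, $\beta\in\Sym(5,\R)$ and $\gamma\in\R$.
Its Lie algebra has rational structure constants, so $H$ contains a lattice
$\Gamma$ by Malcev's criterion. The group $H^\C$ acts freely on $\Sym(6,\C)$
because $E^\C$ acts freely on $\C^5$. Thus $H$ has totally real orbits.

Since $H^\C$ contains the translations by $itI_6$, we have
$H^\C\cdot\mathbb{S}_6=\Sym(6,\C)$. The action on this space is not proper, as
the closed subgroup $E^\C$ does not act properly on $\{T=0,\ s=0\}$. By
Theorem~\ref{Thm:criterion}, the quotient $\mathbb{S}_6/\Gamma$ is not Stein.

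An irreducible symmetric domain $D$ of rank $r\geq6$ is a classical Siegel
domain over the cone of positive definite Hermitian $r\times r$ matrices with
real, complex or quaternionic entries. Let $H$ act on it through the upper left
$6\times6$ block. Taking the real part of this block of a Hermitian matrix, and
extending complex linearly, gives an equivariant map $\C^n\to\Sym(6,\C)$. Hence
$H$ has totally real orbits in $D$. The equivariant map
$Z\mapsto\operatorname{diag}(Z,iI_{r-6})$ embeds $\mathbb{S}_6/\Gamma$ as a
closed submanifold of $D/\Gamma$, which therefore is not Stein.
\end{proof}

\subsection{Open problems and concluding remarks}

Theorem~\ref{Thm:main} is sharp with respect to the Hirsch length, but we do not
claim that the dimension $12$ or the rank $6$ is minimal. Apart from the Lie
balls, we have not determined which irreducible symmetric domains of rank
between $2$ and $5$ satisfy $(*)$ for all $\Gamma$. By
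Proposition~\ref{Prop:tower} and Theorem~\ref{Thm:main}(1), a counterexample on
such a domain must have Hirsch length at least $4$ and an orbit in some $D_k$
that is not totally real.

\end{document}
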